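# Optimal star-based separators for string graphs and induced-minor-free graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every $H$-induced-minor-free graph has a balanced separator consisting of $O(\sqrt{\alpha\,k\log k})$ stars, where $\alpha$ is its independence number and $k=|V(H)|+|E(H)|$. The separator can be found in polynomial time, and the factor $\sqrt{k\log k}$ is optimal. In particular $O_H(\sqrt n)$ stars suffice, which proves a conjecture that was open even for string graphs. For string graphs we prove more: $6\sqrt\gamma+3$ stars suffice, where $\gamma$ is the domination number.

## 1. Introduction

Let $G$ be a graph with non-negative vertex weights. We write $n$, $\alpha$ and $\gamma$ for its number of vertices, independence number and domination number, so $\gamma\le\alpha\le n$. The closed neighbourhood of a vertex set $D$ is $N[D]$.

Call $D$ a **star separator** if every component of $G-N[D]$ has at most half of the total weight. The set $N[D]$ splits into $|D|$ disjoint stars, and the remaining components can be grouped into two parts, each with at most $2/3$ of the total weight. So $D$ gives a star-based separator of size $|D|$ in the sense of de Berg, Jansen and Lamme [2].

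### Previous results

De Berg, Jansen and Lamme [2] proved that $O(2^c\sqrt n)$ stars suffice for intersection graphs of $c$-colored pseudo-segments, and extended this to $c$-oriented polygons. For arbitrary string graphs they obtained $O(n^{2/3}\log^{2/3}n)$. They asked whether $O(\sqrt n)$ is possible for string graphs, or at least for line segments.

A graph $H$ is an *induced minor* of $G$ if it can be obtained from $G$ by deleting vertices and contracting edges. String graphs exclude the 1-subdivision of $K_5$ as an induced minor (see [7]). The separator theorem of Davies, Rzążewski, Spalding-Jamieson and Walczak [7] yields $O_H(n^{2/3})$ stars for $H$-induced-minor-free graphs, as observed in [8].

The best previous bound, for string graphs as well as in general, is
$$O\big(|V(H)|\sqrt{n\log n}\big),$$
due to Filtser, Karol, Le and Lehner [8]. The bound $O_H(\sqrt n)$ is Conjecture 2 of [8], where it is attributed to [2] and to Bonnet, Le, Pilipczuk and Pilipczuk [4].

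### New results

We prove the conjecture, with $\alpha$ in place of $n$.

**Theorem 1.** *Let $H$ be a graph and $k=|V(H)|+|E(H)|$. Every vertex-weighted $H$-induced-minor-free graph $G$ has a star separator of size at most*
$$60\sqrt{k\,\lceil\ln 2k\rceil\,\alpha}.$$
*Given $G$, $H$ and the weights, one can be found in deterministic polynomial time.*

With $h=|V(H)|$, the bound is $O(h\sqrt{\alpha\log h})$.

A *string graph on a surface* is the intersection graph of finitely many non-empty compact connected subsets of the surface, such as curves or polygons with holes. For these graphs, a separate argument replaces $\alpha$ by $\gamma$ and gives small constants.

**Theorem 2.** *Let $G$ be a vertex-weighted string graph on a closed surface of Euler genus $g$, and let $q=2g+3$. Then $G$ has a star separator of size at most $2\sqrt{q\min\{n,3\gamma\}}+q$. In particular, every string graph in the plane has one of size at most*
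$$\min\{2\sqrt{3n},\ 6\sqrt\gamma\}+3 .$$

Grids show that the square roots in both theorems are necessary [2]. The theorems are also sharp in the following respects.

**Theorem 3.** *The following hold for unit weights, even if components with $2n/3$ vertices are allowed.*

1. *For every large $k$ there are a graph $H$ with $|V(H)|+|E(H)|\le k$ and an $H$-induced-minor-free graph that needs $\Omega(\sqrt{n\,k\log k})$ stars.*
2. *For arbitrarily large $g$, some string graph on a surface of Euler genus $g$ needs $\Omega(\sqrt{gn})$ stars.*
3. *For some fixed $H$, there are $H$-induced-minor-free graphs with arbitrarily large $\gamma$ that need $\Omega(\gamma)$ stars. Thus $\alpha$ cannot be replaced by $\gamma$ in Theorem 1.*

Theorem 1 improves the distance oracles for string graphs and induced-minor-free graphs in [2, 8].

**Corollary 4.** *Every $H$-induced-minor-free graph has distance labels of $O_H(\sqrt\alpha)$ words with additive error at most $2$. These give a distance oracle with $O_H(n\sqrt\alpha)$ space and $O_H(\sqrt\alpha)$ query time.*

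### Methods and credit

The main new step for Theorem 1 is Lemma 6. It maintains a partial model of $H$, in the manner of Alon, Seymour and Thomas [1] and Plotkin, Rao and Smith [13]. Edges are represented by single-vertex connectors, as in [8]. Two things are different. First, we run the process against a bramble of sets of small radius (a shallow bramble, see [5]), so it never has to grow balls. Second, we seed each new branch set with an independent set that pays for its connectors permanently.

Lemma 7 handles brambles with no heavy ball of small radius. It adapts an argument of [7, Section 3], which its authors trace to Chudnovsky, Scott, Seymour and Spirkl. For ordinary minors, Le [10] earlier combined partial models with low-diameter pieces.

Theorem 2 combines the layering of Lipton and Tarjan [12] with a coning-and-filling argument in the style of Gromov [9]. Both upper bounds are proved in full below.

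## 2. Brambles

Two vertex sets $X,Y$ **touch** if $N[X]\cap Y\ne\emptyset$, and are **anticomplete** otherwise. A set is **connected** if it is non-empty and induces a connected graph. A **bramble** is a family of pairwise touching connected sets. The union of any non-empty subfamily of a bramble is connected.

The connected sets with more than half of the total weight form a bramble, and any set touching all of them is a star separator. We prove Theorems 1 and 2 in the following stronger form:

> For every bramble $\mathcal B$ in $G$, some set $D$ within the stated size bound touches every member of $\mathcal B$.

Given a bramble, call a vertex set **heavy** if it contains a member. If $X$ is heavy, then exactly one component of $G[X]$ is heavy, and it contains all the members that lie in $X$. Denote its vertex set by $\beta(X)$. If $X$ is not heavy, put $\beta(X)=\emptyset$.

Our algorithm accesses $\mathcal B$ only by testing whether sets are heavy. For the bramble defined by weights, this test takes polynomial time.

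Throughout, $h=|V(H)|$, $k=|V(H)|+|E(H)|$ and $\lambda=\lceil\ln 2k\rceil$.

**Observation 5.** *Let $C_i$ $(i\in V(H))$ be pairwise anticomplete connected sets in $G$. Let $W_e$ $(e\in E(H))$ be pairwise anticomplete connected sets, disjoint from all the $C_i$. If $W_e$ touches $C_i$ exactly when $i$ is an end of $e$, then $H$ is an induced minor of $G$.*

*Proof.* Add each $W_e$ to the set of one end of $e$. Contract the resulting sets and delete all other vertices. ∎

## 3. Brambles of small radius

**Lemma 6.** *Let $G$ be $H$-induced-minor-free. Let $\mathcal A$ be a bramble in $G$ whose members all induce graphs of radius at most $\ell$. For every integer $t\ge1$, there is a set $Y$ that touches every member of $\mathcal A$ and satisfies*
$$|Y|\le \frac{\alpha}{t}+k(4t+8\ell+2).$$

*Proof.* For $X\subseteq V(G)$, let $\mathcal A(X)$ be the family of members of $\mathcal A$ that are anticomplete to $X$.

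We maintain a set $J\subseteq V(H)$, a set $F\subseteq E(H[J])$, *branch sets* $C_j$ for $j\in J$, a set $Z\subseteq V(G)$ of *connectors*, and distinct vertices $z_e\in Z$ for $e\in F$. They satisfy three invariants.

- **(I1)** The branch sets are connected, pairwise anticomplete, and disjoint from $Z$.
- **(I2)** $Z$ is independent.
- **(I3)** For $e\in F$ and $j\in J$, the vertex $z_e$ has a neighbour in $C_j$ exactly when $j$ is an end of $e$.

Initially all these sets are empty. We always write $Y=Z\cup\bigcup_{j\in J}C_j$. While $\mathcal A(Y)\neq\emptyset$, perform the first of the following steps that applies.

**Discard.** Suppose $\mathcal A(Y\setminus C_j)=\mathcal A(Y)$ for some $j\in J$. Remove $j$ from $J$ and remove its incident edges from $F$. Leave $Z$ unchanged. The invariants are preserved.

**Connect.** Suppose some edge $ij$ of $H[J]$ is not in $F$. Name its ends so that $C_j$ was created later than $C_i$.

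Since Discard does not apply, for each $x\in\{i,j\}$ there is a member $A_x$ that touches $C_x$ and is anticomplete to $Y\setminus C_x$. The sets $A_i$ and $A_j$ touch, so their union induces a graph of diameter at most $4\ell+1$. Let $u_0u_1\dots u_{s+1}$ be a shortest path from $C_i$ to $C_j$ in
$$G[C_i\cup A_i\cup A_j\cup C_j].$$
Then $1\le s\le4\ell+2$. The vertices $u_1,\dots,u_s$ lie in $(A_i\cup A_j)\setminus(C_i\cup C_j)$. Hence they are anticomplete to $Z$ and to all branch sets other than $C_i$ and $C_j$. Since the path is shortest, $u_1$ is the only one of them with a neighbour in $C_i$.

Add $ij$ to $F$, add $z_{ij}:=u_1$ to $Z$, and add $u_2,\dots,u_s$ to $C_j$. By the preceding paragraph, the invariants are preserved. We *charge* this step to $C_j$.

**Create.** Otherwise $F=E(H[J])$. By the invariants and Observation 5, $J\ne V(H)$. Choose $j\in V(H)\setminus J$.

Let $U$ be the union of the members of $\mathcal A(Y)$. It is connected and anticomplete to $Y$. Start with $I=C_j=\{v\}$ for any $v\in U$. While
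$$|I|<t(\deg_H j+1)\qquad\text{and}\qquad U\not\subseteq N[I],$$
choose a vertex $u$ at distance exactly two from $I$ in $G[U]$. Add $u$ and the middle vertex of a corresponding path to $C_j$, and add $u$ to $I$. When this loop ends, add $j$ to $J$.

The set $C_j\subseteq U$ is connected, so the invariants are preserved. The set $I$ is independent and $|C_j|\le2|I|$. We call $I$ the *seed* of $C_j$. Either $|I|=t(\deg_H j+1)$, or $U\subseteq N[I]$. In the second case $\mathcal A(Y)$ is now empty and the whole process stops.

**Analysis.** No step enlarges $\mathcal A(Y)$. Immediately after a seed is created, it is anticomplete to every member of $\mathcal A(Y)$. This therefore remains true at all later times, even after its branch set is discarded. Later seeds lie in the union of such members, so all seeds ever created are pairwise anticomplete. Their union is independent, and thus
$$\sum_{\text{all seeds } I}|I|\le\alpha. \tag{1}$$

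During its lifetime, a branch set $C_j$ is charged at most once for each edge $ij$. Indeed, while $C_j$ exists, $ij$ can leave $F$ only when $C_i$ is discarded, and every later branch set for $i$ is younger than $C_j$. So $C_j$ is charged at most $\deg_H j$ times.

A branch set that is charged at all has a seed of size $t(\deg_H j+1)$. By (1), there are at most $\alpha/t$ Connect steps, so $|Z|\le\alpha/t$. Also by (1), there are at most $\alpha$ Create steps, and hence at most $\alpha$ Discard steps. The process therefore stops within $3\alpha$ steps, with $\mathcal A(Y)=\emptyset$. At that time
$$|Y|\le\frac\alpha t+\sum_{j\in V(H)}\Big(2t(\deg_H j+1)+(4\ell+1)\deg_H j\Big)\le\frac\alpha t+k(4t+8\ell+2).\qquad∎$$

**Implementation.** We will take $\mathcal A$ to be the family of all connected sets of radius at most $\ell$ that are heavy for a given bramble $\mathcal B$. Then each member of $\mathcal A(X)$ lies in a heavy ball of radius $\ell$ of the graph $G-N[X]$, and each such ball belongs to $\mathcal A(X)$.

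So $U$ is the union of these balls for $X=Y$. Moreover, $\mathcal A(Y\setminus C_j)\neq\mathcal A(Y)$ exactly when one of these balls for $X=Y\setminus C_j$ touches $C_j$, and that ball can serve as $A_j$. Each step thus takes polynomial time.

## 4. Brambles with no heavy ball of small radius

**Lemma 7.** *Let $Q$ be an $H$-induced-minor-free graph with a bramble. Let $r\ge1$ be an integer and $\rho=\lambda r$. If no ball of radius $11\rho$ in $Q$ is heavy, then some set of at most $|V(Q)|/r$ vertices intersects every member of the bramble.*

*Proof.* We show that every heavy connected set $U$ has a subset $L$ with
$$|U|-|\beta(U\setminus L)|>r|L|.$$
This suffices. Start with $U=\beta(V(Q))$ and repeatedly replace $U$ by $\beta(U\setminus L)$ until $U$ is empty. The sets $L$ have total size at most $|V(Q)|/r$. A member avoiding all of them would stay inside $U$ throughout, which is impossible.

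Suppose, then, that some heavy connected set $U$ satisfies
$$|\beta(U\setminus L)|\ge|U|-r|L|\qquad\text{for all }L\subseteq U. \tag{2}$$
We find $H$ as an induced minor of $Q[U]$. All distances $d$ below are taken in $Q[U]$.

For non-empty $X\subseteq U$, let $m(X)$ be the least integer $m\ge0$ such that $\{v\in U:d(v,X)\le m\}$ is heavy. By hypothesis, $m(\{v\})>11\rho$ for every $v\in U$. Call $v$ **typical for $X$** if
$$m(X)-\rho<d(v,X)\le m(X)+\rho .$$

**Step 1. For each $X$, at most $|U|/(2k)$ vertices are not typical for $X$.**

Put $m=m(X)$ and $L_i=\{v\in U:d(v,X)=i\}$ for $i\in\mathbb Z$. Write $L_{<i}$, $L_{\le i}$ and so on for the corresponding unions of layers. The set $\beta(U\setminus L_i)$ is contained in $L_{<i}$ or in $L_{>i}$.

If $i\le m$, then $L_{<i}$ is not heavy, so $\beta(U\setminus L_i)\subseteq L_{>i}$. Now (2) gives $|L_{\le i}|\le r|L_i|$, and hence
$$|L_{\le i-1}|\le(1-1/r)\,|L_{\le i}|.$$
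If $i>m$, then $L_{<i}$ is heavy, so $\beta(U\setminus L_i)\subseteq L_{<i}$. In the same way,
$$|L_{\ge i+1}|\le(1-1/r)\,|L_{\ge i}|.$$
The number of vertices that are not typical is therefore
$$|L_{\le m-\rho}|+|L_{\ge m+1+\rho}|\le(1-1/r)^{\rho}|U|\le e^{-\lambda}|U|\le\frac{|U|}{2k}.$$

**Step 2. There are connected sets $X_1,\dots,X_h\subseteq U$, at pairwise distance at least $2\rho+2$, with $m(X_i)=4\rho$ for all $i$.**

Suppose $X_1,\dots,X_s$ have been found, where $0\le s<h$. We first find a heavy connected set $K$ at distance at least $2\rho+2$ from all of them. If $s=0$, take $K=U$.

Otherwise, let the $L_i$ be the distance layers from $X_1\cup\dots\cup X_s$. Each vertex of $L_{\le3\rho}$ fails to be typical for one of $X_1,\dots,X_s$. So $|L_{\le3\rho}|<|U|/2$ by Step 1. Since $\rho\ge r$, some $p\in\{2\rho+1,\dots,3\rho\}$ has $r|L_p|<|U|/2$. By (2), the set $K=\beta(U\setminus L_p)$ has more than $|U|/2$ vertices. It cannot lie in $L_{<p}$, so it lies in $L_{>p}$, as required.

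Now grow a connected set $X$ from a single vertex of $K$ to all of $K$, adding one adjacent vertex at a time. Each addition lowers every distance to $X$ by at most one, so it lowers $m(X)$ by at most one. Initially $m(X)>11\rho$, and finally $m(X)=0$. Let $X_{s+1}$ be an intermediate set with $m(X_{s+1})=4\rho$.

**Step 3. Adding the edges.**

Identify $V(H)$ with $\{1,\dots,h\}$. Choose vertices $y_e$ for $e\in E(H)$ one at a time, each typical for every $X_i$ and for every earlier singleton $\{y_{e'}\}$. Each choice is subject to fewer than $k$ conditions, so Step 1 makes it possible. We obtain
$$3\rho<d(y_e,X_i)\le5\rho\quad\text{for all }e,i,\qquad\quad d(y_e,y_{e'})>10\rho\quad\text{for }e\ne e'.$$

For $e=ij$, take shortest paths from $y_e$ to $X_i$ and to $X_j$. Delete the last vertex of each, and let $W_e$ be the union of what remains. This set is connected and touches $X_i$ and $X_j$. It lies within distance $5\rho-1$ of $y_e$, so the sets $W_e$ are pairwise anticomplete.

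Suppose that a vertex $u$ on the path from $y_e$ to $X_i$ has $d(u,X_l)\le1$ for some $l\ne i$. Then $d(y_e,u)\ge3\rho$, so $d(u,X_i)\le2\rho$. This gives $d(X_i,X_l)\le2\rho+1$, contrary to Step 2. The same holds for the path to $X_j$. Hence $W_e$ is disjoint from all the sets $X_l$, and among them it touches only $X_i$ and $X_j$.

By Observation 5, $H$ is an induced minor of $Q$. This is a contradiction. ∎

**Implementation.** Steps 2 and 3 need (2) only for the distance layers of the sets $X_i$, $X_1\cup\dots\cup X_s$ and $\{y_e\}$. Given $U$, run the construction and test (2) on the layers of each such set when it appears. The construction cannot finish, so a set $L$ violating (2) is found in polynomial time.

## 5. Proof of Theorem 1

Let $\mathcal B$ be a bramble in $G$. Fix an integer $r\ge1$, and put $\rho=\lambda r$ and $\ell=33\rho+1$.

The heavy connected sets that induce graphs of radius at most $\ell$ form a bramble $\mathcal A$. By Lemma 6 with $t=r$, some set $Y$ touches every member of $\mathcal A$ and satisfies
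$$|Y|\le\frac\alpha r+k(4r+264\lambda r+10)\le\frac\alpha r+280\,k\lambda r .$$

Let $G'=G-N[Y]$, and let $I$ be a maximal independent set of $G'$. Define $\pi:V(G')\to I$ by fixing $I$ and sending every other vertex to one of its neighbours in $I$. Contract each star $\pi^{-1}(v)$ to its centre $v$. The resulting graph $Q$ has vertex set $I$, so it has at most $\alpha$ vertices. It is an induced minor of $G$, so it is $H$-induced-minor-free.

The sets $\pi(B)$, for $B\in\mathcal B$ with $B\subseteq V(G')$, form a bramble in $Q$. A set $X\subseteq I$ is heavy for this bramble exactly when $\pi^{-1}(X)$ is heavy for $\mathcal B$.

Let $X$ be a ball of radius $11\rho$ in $Q$. The centres of two adjacent stars are joined by a path of length at most three inside those stars. So $G[\pi^{-1}(X)]$ has radius at most $33\rho+1=\ell$. Since $\pi^{-1}(X)$ is anticomplete to $Y$, it is not in $\mathcal A$, and hence it is not heavy.

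Thus Lemma 7 applies to $Q$ and gives a set $S\subseteq I$ with $|S|\le\alpha/r$. Every member of $\mathcal B$ either touches $Y$ or intersects $\pi^{-1}(S)\subseteq N[S]$. So $D=Y\cup S$ touches every member of $\mathcal B$, and
$$|D|\le\frac{2\alpha}r+280\,k\lambda r .$$

Put $x=\sqrt{\alpha/(140k\lambda)}$. If $x\ge1$, take $r=\lceil x\rceil\in[x,2x]$. Then
$$|D|\le2\sqrt{140k\lambda\alpha}\,\Big(\frac xr+\frac rx\Big)\le5\sqrt{140k\lambda\alpha}<60\sqrt{k\lambda\alpha}.$$
If $x<1$, take instead a maximal independent set of $G$. It dominates $G$ and has size at most $\alpha\le\sqrt{140k\lambda\alpha}$.

The algorithm does not need to know $\alpha$. It computes $D$ for each $r=1,\dots,n$, as well as one maximal independent set of $G$, and returns the smallest of these sets. ∎

## 6. String graphs

The classical path separators for embedded graphs use paths from one spanning tree. Paths that follow strings may cross each other, so we need a version for arbitrary paths.

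**Lemma 8.** *Let $T$ be a simplicial triangulation of a closed connected surface of Euler genus $g$. Fix a vertex $o$, and for each vertex $x$ let $P_x$ be any path from $o$ to $x$. For every bramble $\mathcal A$ in the graph of $T$, there are at most $2g+3$ of these paths whose union intersects every member of $\mathcal A$.*

*Proof.* We use simplicial chains over $\mathbb F_2$ and identify a path with the sum of its edges. Recall that $H_1(T;\mathbb F_2)$ has dimension $g$, and that the only 2-cycles are $0$ and the sum $[T]$ of all triangles.

For an edge $e=xy$, put $z_e=P_x+e+P_y$. This is a 1-cycle. Every 1-cycle $c$ has even degree at every vertex, so
$$\sum_{e\in c}z_e=c. \tag{3}$$
Hence there are edges $e_1,\dots,e_g$ such that $z_{e_1},\dots,z_{e_g}$ represent a basis of $H_1(T;\mathbb F_2)$. Let $K$ be the union of the vertex sets of the at most $2g$ paths $P_x$ leading to their ends.

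For $e=xy$, let $z'_e$ be the unique linear combination of $z_{e_1},\dots,z_{e_g}$ that is homologous to $z_e$. Then $b_e=z_e+z'_e$ is a boundary, and all its edges have both ends in
$$K_e=K\cup V(P_x)\cup V(P_y).$$
For a triangle $\tau$, equation (3) shows that $\sum_{e\in\partial\tau}z'_e$ is null-homologous. It is a combination of the basis cycles, so it is zero. Therefore
$$\sum_{e\in\partial\tau}b_e=\partial\tau. \tag{4}$$

Suppose the lemma is false. For each triangle $\tau$, the set $\bigcup_{e\in\partial\tau}K_e$ is a union of at most $2g+3$ of the paths, so some member $A_\tau\in\mathcal A$ avoids it.

Fix an edge $e$ and a 2-chain $F$ with $\partial F=b_e$. If $u\notin K_e$, then no edge at $u$ belongs to $\partial F$. So all triangles around $u$ have the same coefficient in $F$, which we call $F(u)$. Two adjacent vertices outside $K_e$ have the same value, because they share a triangle.

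The members of $\mathcal A$ that avoid $K_e$ have a non-empty connected union, so $F(u)$ is constant on this union. By adding $[T]$ to $F$ if necessary, we make that constant $0$. Call the resulting chain $F_e$.

By (4), for each triangle $\tau$ the chain $\tau+\sum_{e\in\partial\tau}F_e$ is a 2-cycle. Choose $u\in A_\tau$ and a triangle $\sigma$ containing $u$. We have $\sigma\ne\tau$, because $A_\tau$ avoids the vertices of $\tau$. Also, $\sigma$ has coefficient $0$ in each of the three chains $F_e$. So this 2-cycle is not $[T]$, and must be zero:
$$\tau=\sum_{e\in\partial\tau}F_e .$$
Sum this identity over all triangles. Every edge lies in exactly two triangles, so $[T]=0$, a contradiction. ∎

**Lemma 9.** *Let $G$ be a connected string graph on a closed surface of Euler genus $g$, with a rooted spanning tree. For every bramble $\mathcal B$ in $G$, there are at most $2g+3$ tree paths starting at the root whose union touches every member of $\mathcal B$.*

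*Proof.* Fix a metric on the surface. Take a triangulation $T$ so fine that each triangle has diameter less than half the distance between any two disjoint representing sets. For $v\in V(G)$, let $R_v$ consist of the vertices of all closed triangles that meet the set representing $v$. Then $R_v$ is connected in $T$, and $R_u\cap R_v\ne\emptyset$ exactly when $u=v$ or $uv\in E(G)$.

Write $R(X)=\bigcup_{v\in X}R_v$ and $R=R(V(G))$. The sets $R(B)$ for $B\in\mathcal B$ form a bramble in $T$.

Let $\Pi(v)$ be the vertex set of the tree path from the root $v_0$ to $v$, and fix $o\in R_{v_0}$. For each vertex $x$ of $T$, define $P_x$ as follows. Take a shortest path in $T$ from $x$ to $R$, and choose $v(x)$ so that this path ends in $R_{v(x)}$. Continue to $o$ along a path inside the connected set $R(\Pi(v(x)))$. Then
$$V(P_x)\cap R\subseteq R(\Pi(v(x))).$$
So if $P_x$ intersects $R(B)$, then $\Pi(v(x))$ touches $B$. Now apply Lemma 8. ∎

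In particular, in every connected string graph in the plane, some three shortest paths together form a star separator.

**Proof of Theorem 2.** Let $\mathcal B$ be a bramble in $G$. All its members lie in one component, so we may assume that $G$ is connected. Let $L_0,L_1,\dots$ be the breadth-first layers from some vertex, with $L_i=\emptyset$ for $i<0$. Put $s=\min\{n,3\gamma\}$.

There are sets $D_0,D_1,\dots$ with $L_i\subseteq N[D_i]$ and $\sum_i|D_i|\le s$. If $s=n$, take $D_i=L_i$. Otherwise fix a minimum dominating set, and let $D_i$ be its intersection with $L_{i-1}\cup L_i\cup L_{i+1}$.

Let $p=\lceil\sqrt{s/q}\,\rceil$. For some residue $a$ modulo $p$, the set $D'=\bigcup_{i\equiv a}D_i$ has size at most $s/p$. Let $\mathcal B'$ consist of the members of $\mathcal B$ that do not touch $D'$. If $\mathcal B'$ is empty, we are done.

Otherwise the union of $\mathcal B'$ is connected and avoids every layer whose index is congruent to $a$. So it lies in $L_{i+1}\cup\dots\cup L_{i+p-1}$ for a single integer $i$.

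Apply Lemma 9 to the bramble $\mathcal B'$ in $G[L_0\cup\dots\cup L_{i+p-1}]$, using a breadth-first tree. From the resulting at most $q$ paths, discard the vertices in layers of index less than $i$, since they touch no member of $\mathcal B'$. At most $p$ vertices remain on each path. Together with $D'$ they touch every member of $\mathcal B$, and their total number is at most
$$\frac sp+qp\le2\sqrt{qs}+q .$$
For the plane, apply this to the sphere, where $q=3$. ∎

For fixed $g$, a separator of size at most $2\sqrt{qn}+q$ can be found in polynomial time without a string representation: take $s=n$ and try all $q$-tuples of tree paths.

## 7. Proof of Theorem 3

We use the existence of cubic expanders [3]. There is $\varepsilon>0$ such that, for every large even $n$, some cubic $n$-vertex graph $E_n$ has at least $\varepsilon|X|$ edges leaving each set $X$ of at most $n/2$ vertices. Every $2/3$-balanced separator of $E_n$ therefore has $\Omega(n)$ vertices. A star in $E_n$ has at most four vertices, so $\Omega(n)$ stars are needed.

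**Part 1.** An induced minor of $E_n$ is determined by a set of deleted vertices and a set of contracted edges. So $E_n$ has at most $2^{5n/2}$ induced minors up to isomorphism.

Let $h=\lfloor k/4\rfloor$. For large $h$, the number of non-isomorphic graphs with $h$ vertices and $3h$ edges is at least
$$\frac1{h!}\binom{\binom h2}{3h}\ge h^{-h}\Big(\frac{h-1}6\Big)^{3h}\ge h^h .$$
Take the largest even $n$ with $2^{5n/2}<h^h$. Then $n=\Theta(k\log k)$, and one of these graphs $H$ is not an induced minor of $E_n$. The number of stars needed is $\Omega(n)=\Omega(\sqrt{n\,k\log k})$.

**Part 2.** The graph $E_n$ embeds in a surface of Euler genus $g=3n$, using one handle for each edge. Represent each vertex by the union of its closed half-edges. This makes $E_n$ a string graph on that surface, and it needs $\Omega(n)=\Omega(\sqrt{gn})$ stars.

**Part 3.** Let $s\ge3$. At each point of $\{1,\dots,s\}^2$, centre one horizontal and one vertical closed segment of unit length. Their intersection graph consists of $s$ horizontal paths (rows) and $s$ vertical paths (columns). Each has $s$ vertices, and every row is adjacent to every column.

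Add a clique $c_1,\dots,c_s$, and join $c_i$ to all vertices of row $i$ and of column $i$. The resulting graph $G$ has $n=2s^2+s$ and $\gamma\le s$.

Let $H$ consist of two disjoint copies of the 1-subdivision of $K_5$. In an induced-minor model of $H$, the models of the two copies are anticomplete, so one of them avoids the clique. That copy would be an induced minor of a string graph in the plane, which is impossible. So $G$ is $H$-induced-minor-free.

The closed neighbourhood of any vertex meets at most one row and at most one column. If $|D|\le s/5$, then at least $4s/5$ rows and $4s/5$ columns avoid $N[D]$. They form a connected set with at least $8s^2/5>2n/3$ vertices. Hence more than $s/5\ge\gamma/5$ stars are needed. This also shows that $\gamma>s/5$, so $\gamma$ is unbounded. ∎

## 8. Proof of Corollary 4

We use the recursive scheme of [2], halving the independence number instead of the number of vertices.

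The connected sets $X$ with $\alpha(G[X])>\alpha/2$ form a bramble, because two anticomplete such sets would contain an independent set of size greater than $\alpha$. By the bramble form of Theorem 1, there is a set $D$ of size $O_H(\sqrt\alpha)$ such that every component of $G-N[D]$ has independence number at most $\alpha/2$.

Recurse on these components. This produces a rooted tree of induced subgraphs $G_x$ with sets $D_x\subseteq V(G_x)$, where the children of $G_x$ are the components of $G_x-N[D_x]$.

The label of a vertex $v$ is the list of pairs $(u,d_G(v,u))$, sorted by $u$, over all $u\in D_x$ with $v\in V(G_x)$. The relevant nodes $x$ form a path from the root. The number of pairs is therefore
$$O_H\Big(\sum_{i\ge0}\sqrt{\alpha/2^i}\Big)=O_H(\sqrt\alpha).$$

For a query $v,v'$, merge the two lists and return the minimum of $d_G(v,u)+d_G(u,v')$ over the common vertices $u$. The answer is never smaller than $d_G(v,v')$.

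If that distance is finite, let $P$ be a shortest path from $v$ to $v'$. Let $x$ be the deepest node such that $G_x$ contains $P$. Then $P$ meets $N[u]$ for some $u\in D_x$. This vertex $u$ occurs in both labels, and
$$d_G(v,u)+d_G(u,v')\le d_G(v,v')+2 .\qquad∎$$

Halving the number of vertices instead gives the same result with $n$ in place of $\alpha$, and that version can be constructed in polynomial time.

## 9. Remaining questions

Theorem 1 is optimal as a function of $|V(H)|+|E(H)|$. As a function of $h=|V(H)|$ alone, we do not know whether $O(h\sqrt{\alpha\log h})$ can be reduced to $O(h\sqrt\alpha)$. The analogous bound $O(h\sqrt n)$ for ordinary separators in $K_h$-minor-free graphs was proved recently [6, 11]. Our algorithms are polynomial, but they do not match the $O(n\log n)$ time obtained in [2] for $c$-oriented segments.
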